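\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\DIR}{\textup{\textsc{dir}}}
\newcommand{\INF}{\textup{\textsc{inf}}}
\newcommand{\CON}{\textup{\textsc{con}}}
\newcommand{\REM}{\textup{\textsc{rem}}}
\newcommand{\MAXCON}{\textup{\textsc{maxcon}}}
\newcommand{\Rc}{R_{\mathrm{circ}}}
\newcommand{\Ra}{R_{\mathrm{alt}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Deterministic Random Walks\\on Grids of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
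\maketitle

\begin{abstract}
\noindent
On the grid $\Z^d$, the rotor-router model reproduces the expected chip counts of a random walk up to an additive constant. The best constant has so far been estimated only for $d\le2$. We express it as an explicit series in every dimension and determine its growth. If all vertices serve their neighbors in the same order, it is $\kappa d^{5/4}-\frac13d\ln d+O(d)$ with an explicit $\kappa\approx8.82$. The order shows up precisely in the $O(d)$ term. Up to $o(d)$, serving opposite directions consecutively is best and serving them half a turn apart is worst, and the two differ by $\Theta(d)$. If each vertex may use its own order, the worst case is $\sqrt{2/\pi}\,d^{3/2}\ln d+O(d^{3/2})$. For $d=2$ we shorten the intervals known to contain the constants from $0.153$ to about $0.002$.
\end{abstract}

\section{Introduction}

In the rotor-router model, also called the Propp machine, every vertex of a graph passes its chips to its neighbors in a fixed cyclic order, its \emph{rotor sequence}. The model is a deterministic substitute for a random walk. Its quality is measured by the \emph{single vertex discrepancy}, the largest possible difference between the number of chips on a vertex and the number expected there if all chips walked at random.

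Cooper and Spencer~\cite{CS} proved that on $\Z^d$ this discrepancy is bounded by a constant, provided all chips start on vertices of the same parity. The parity condition is needed~\cite{FKK}, and the statement fails on regular trees~\cite{CDFS}. The proof in~\cite{CS} uses the local central limit theorem and does not track the dependence on~$d$. Related bounds for finite graphs arise in load balancing~\cite{AB,BKKMU}, for instance $O(d^{3/2})$ for the $d$-dimensional hypercube with self-loops.

The optimal constant $c_d$ has been studied in two cases. Cooper, Doerr, Spencer and Tardos~\cite{CDST} found $c_1\approx2.29$. Doerr and Friedrich~\cite{DF} discovered that $c_2$ depends on the rotor sequence. They placed it in $[7.832,7.985]$ for circular sequences, in $[7.286,7.439]$ for non-circular ones, and in $[7.873,8.026]$ if every vertex may have its own sequence. Both papers rely on closed formulas for the transition probabilities, and~\cite{DF} names the lack of such a formula as the obstacle for $d\ge3$. We know of no earlier result on the growth of $c_d$, or on the role of the rotor sequence for $d\ge3$.

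In this paper we treat all dimensions. We write the discrepancy $c_d(R)$ of a rotor sequence $R$ as an explicit series (Theorem~\ref{thm:exact}). From it we deduce that, uniformly in~$R$,
\begin{equation}\label{eq:main}
 c_d(R)=\kappa\,d^{5/4}-\tfrac13\,d\ln d+O(d),\qquad
 \kappa:=\sqrt\pi\int_0^\infty\frac{e^{-\lambda}\lambda^{\lfloor\lambda\rfloor}}{\lfloor\lambda\rfloor!}\,\frac{d\lambda}{\lambda^{3/4}}\approx8.82
\end{equation}
(Theorem~\ref{thm:growth}). No formula that is independent of $R$ can have a smaller error term. To see this, consider the \emph{circular} and the \emph{alternating} sequence
\[
 \Rc:=(e_1,\dots,e_d,-e_1,\dots,-e_d),\qquad \Ra:=(e_1,-e_1,\dots,e_d,-e_d).
\]
For $d=2$ these represent the circular and non-circular sequences of~\cite{DF}. We prove that $c_d(\Rc)-c_d(\Ra)=\Theta(d)$ as $d\to\infty$, and that all other sequences lie between these two up to $o(d)$ (Theorem~\ref{thm:order}). Giving different vertices different sequences improves on $\Ra$ by at most $o(d)$, but it can raise the discrepancy to $\sqrt{2/\pi}\,d^{3/2}\ln d+O(d^{3/2})$ (Theorem~\ref{thm:mixed}). For $d=2$, we combine the finite sums computed in~\cite{DF} with a sharp estimate of the remaining terms. The three constants turn out to be $7.841$, $7.293$ and $7.882$, each up to an error below $0.002$ (Theorem~\ref{thm:two}).

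The main idea is that no formula for the transition probabilities is needed. Going back two time steps amounts to requiring that two steps of the walk cancel. So the relevant differences in time are governed by the number of pairs of opposite steps. The leading term in~\eqref{eq:main} comes from chips moved about $\sqrt d$ steps before the end, which is when the first such pairs appear.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:forcing} and~\ref{sec:basic} give the series, and Section~\ref{sec:diff} interprets its terms probabilistically. We determine the growth in Section~\ref{sec:max} and compare rotor sequences in Section~\ref{sec:order}. Section~\ref{sec:tail} deals with the plane, and the last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $d\ge2$, $q:=2d$ and $\DIR:=\{\pm e_1,\dots,\pm e_d\}$. The letter $C$ and the $O$-notation stand for absolute constants unless stated otherwise. We write $x\sim t$ if $\|x\|_1\equiv t\pmod2$.

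A rotor sequence is an ordering $R=(A_1,\dots,A_q)$ of $\DIR$, and $\bar R$ is the reversed ordering. A rotor in \emph{state} $j\in\{0,\dots,q-1\}$ sends the next chip in direction $A_{j+1}$ and changes to state $j+1 \bmod q$. In one step of the Propp machine, every chip is moved once. An initial configuration consists of chips and rotor states. It is \emph{even} if all chips lie on vertices $x\sim0$. Let $f(x,t)$ be the number of chips on $x$ after $t$ steps, and let $E(x,t)$ be the expected number after $t$ steps of simple random walk from the same start.

For an assignment $\mathbf R=(R_x)_{x\in\Z^d}$ of rotor sequences, let $c_d(\mathbf R)$ be the supremum of $|f(x,T)-E(x,T)|$ over all even initial configurations and all $x$ and~$T$. We write $c_d(R)$ if all $R_x$ equal~$R$, and put $c_d^{\max}:=\sup_{\mathbf R}c_d(\mathbf R)$ and $c_d^{\min}:=\inf_{\mathbf R}c_d(\mathbf R)$.

For $y\in\R^{\DIR}$, let $y^\circ$ be $y$ with its mean subtracted from each entry. For $0\le j<q$ put
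\[
 S_j(y):=\sum_{l\le j}y^\circ_{A_l},\qquad \tp_R(y):=\max_jS_j(y),\qquad \osc_R(y):=\tp_R(y)+\tp_R(-y).
\]
The function $\tp_R$ is sublinear, and
\[
 \tp_R(-y)=\tp_{\bar R}(y),\qquad 0\le\tp_R(y)\le\osc_R(y)\le\tfrac12\|y^\circ\|_1\le\|y\|_1 .
\]
Signed permutations of the coordinates act on $\Z^d$, on $\DIR$ and on $\R^{\DIR}$. Throughout, $\sigma$ is a uniformly random signed permutation.

\begin{lem}\label{lem:doob}
For all $R$ and $y$ we have $\EE\osc_R(\sigma y)^2\le C\|y^\circ\|_2^2$. Consequently, if $x\mapsto y(x)$ commutes with signed permutations, then $\sum_x\osc_R(y(x))\le C\sum_x\|y(x)^\circ\|_2$.
\end{lem}
\begin{proof}
Assume $y=y^\circ$. Split $R$ into the subsequences of positive and of negative directions. Along either one, the entries $z_1,\dots,z_d$ of $\sigma y$ are exchangeable, with $\sum z_i^2\le\|y\|_2^2$ and $\EE(\sum z_i)^2\le\|y\|_2^2$. Let $\bar z$ be their mean. Given the multiset of their values, $(d-j)^{-1}\sum_{i\le j}(z_i-\bar z)$ is a martingale in~$j$. Doob's inequality shows that the maximum of $|\sum_{i\le j}(z_i-\bar z)|$ over $j\le d/2$ has second moment at most $C\sum z_i^2$. The range $j\ge d/2$ is symmetric. The second claim follows by averaging over the orbit of each~$x$.
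\end{proof}

\section{Mod-$2d$-forcing Theorem}\label{sec:forcing}

Lower bounds come from prescribing the motion of the rotors. The following statement and its proof adapt the forcing theorems of~\cite{CDST,DF,CDFS}.

\begin{thm}\label{thm:forcing}
Fix the rotor sequences and the initial rotor states. For finitely many pairs $(x,s)$ with $x\sim s$, the residues $f(x,s)\bmod q$ can be prescribed arbitrarily by an even initial configuration with finitely many chips.
\end{thm}
\begin{proof}
Treat the pairs in order of increasing $s$, and for equal $s$ in order of increasing $x_1$. An additional pile of $q^s$ chips on the even vertex $x+se_1$ splits evenly in each of the first $s$ steps. So it changes no residue before time~$s$. At time $s$ it adds one chip to $x$, and all its other chips lie on vertices with first coordinate larger than~$x_1$. Adding at most $q-1$ such piles settles $(x,s)$ without disturbing earlier pairs.
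\end{proof}

\section{The Basic Method}\label{sec:basic}

We start from the decomposition used in~\cite{CS,CDST,DF}. Let $H(x,t)$ be the probability that a random walk from $x$ is at the origin after $t$ steps. The \emph{influence} of a move from $x$ in direction $A$ with $t$ steps remaining is
\[
 \INF(x,A,t):=H(x+A,t-1)-H(x,t).
\]
Let $\INF(x,t)\in\R^{\DIR}$ be the vector of these numbers, and put $\INF(x,t):=0$ for $t\le0$. This vector has mean zero, vanishes unless $x\sim t$ and $\|x\|_1\le t$, and tends to zero as $t\to\infty$. The \emph{contribution} $\CON(x)$ is the sum of the influences of all moves from $x$ during a run of $T$ steps. Telescoping $\sum_xf(x,s)H(x,T-s)$ over $s$ gives
\[
 f(0,T)-E(0,T)=\sum_x\CON(x).
\]
Define
\[
 \Delta(x,t):=\INF(x,t)-\INF(x,t-2),\qquad \MAXCON_R(x):=\sum_{t\ge1}\tp_R(\Delta(x,t)).
\]

\begin{thm}\label{thm:exact}
If $x$ has rotor sequence $R$, the supremum of $\CON(x)$ is $\MAXCON_R(x)$. For every assignment $\mathbf R$ and every vertex $y$, the supremum over all even initial configurations and all $T$ satisfies
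\[
 \sup\big(f(y,T)-E(y,T)\big)=\sum_x\MAXCON_{R_x}(x-y).
\]
The same holds for $E-f$ with $\bar R_x$ in place of $R_x$.
\end{thm}
\begin{proof}
Only times $T\sim y$ matter. After translating $y$ to the origin, a vertex $x$ holds chips only when the remaining time $t$ satisfies $t\sim x$. For such $t\le T$, let $j(t)$ be the state of its rotor after the step made with $t$ steps remaining. For $t>T$, let $j(t)$ be the initial state. Full turns of the rotor have influence zero, so this step contributes $S_{j(t)}(\INF(x,t))-S_{j(t+2)}(\INF(x,t))$. Summation by parts gives
\[
 \CON(x)=\sum_{t\sim x}S_{j(t)}(\Delta(x,t))\le\MAXCON_{R_x}(x).
\]
Conversely, start all rotors in state~$0$. By Theorem~\ref{thm:forcing}, we can arrange that $j(t)$ maximizes $S_j(\Delta(x,t))$ for all pairs with $x\sim t$ and $\|x\|_1\le t\le T$ at once. Then $\CON(x)=\sum_{t\le T}\tp_{R_x}(\Delta(x,t))$ for every $x$, and we let $T\to\infty$. The last claim follows in the same way from $\tp_R(-y)=\tp_{\bar R}(y)$.
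\end{proof}

For $d=2$, the maximizing states correspond to the block configurations of~\cite{DF}. Summation by parts in time is also familiar from load balancing, see~\cite{BKKMU}. For a common rotor sequence we obtain
\begin{equation}\label{eq:series}
 c_d(R)=\max\{c_d^+(R),c_d^+(\bar R)\},\qquad c_d^+(R):=\sum_{t\ge1}F_R(t),\qquad F_R(t):=\sum_x\tp_R(\Delta(x,t)).
\end{equation}
For $\Rc$ and $\Ra$, reversal is induced by a signed permutation, so $c_d=c_d^+$ in these two cases.

\section{The Differences of INF}\label{sec:diff}

Fix $t\ge1$ and put $\theta:=t/d$ and $\lambda_t:=\binom t2/q$. Let $\xi_1,\dots,\xi_t$ be independent uniform directions and $X:=-\sum_s\xi_s$, so that $\Pr(X=x)=H(x,t)$. Let $N_A$ be the number of steps in direction~$A$, and define
\[
 M_i:=N_{e_i}+N_{-e_i},\qquad z_A:=\min\{N_A,N_{-A}\},\qquad w_A:=N_AN_{-A},\qquad b(x)_A:=\max\{0,-x\cdot A\}.
\]
Then $N=b(X)+z$. The number of pairs of opposite steps is $K:=\frac12\sum_Aw_A$. The numbers of pairs and of triples of steps in a common coordinate are $\Gamma_2:=\sum_i\binom{M_i}2$ and $\Gamma_3:=\sum_i\binom{M_i}3$. Finally, put
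\[
 V:=1-\frac K{\lambda_{t-1}},\qquad D(x,t):=\frac{H(x,t)}t-\frac{H(x,t-2)}{t-2},
\]
where the second terms are omitted for $t\le2$.

Both $K$ and $\Gamma_2$ are sums of pairwise independent indicators. Hence $\Var K\le\EE K=\lambda_t$ and $\Var\Gamma_2\le\EE\Gamma_2=2\lambda_t$. It follows that
\begin{equation}\label{eq:moments}
 \EE V^2\le\frac{Cd}{t^2},\qquad \EE\big[(K+\Gamma_2)|V|\big]\le C\Big(1+\frac t{\sqrt d}\Big).
\end{equation}
We also have $\EE\Gamma_3\le t\theta^2$. Expanding $\|X\|_2^2=t+2\sum_{s<s'}\xi_s\cdot\xi_{s'}$ shows that $\|X\|_2^2$ has mean $t$ and variance at most $2t\theta$.

\begin{lem}\label{lem:rep}
For all $t$ we have $D(x,t)=\frac1t\EE[V;X=x]$ and $\sum_x\|\Delta(x,t)\|_2\le C(d/t)^{3/2}$. For $t\le2$ we have $\Delta(x,t)=qD(x,t)b(x)^\circ$, and for $t\ge3$
\begin{equation}\label{eq:rep}
 \Delta(x,t)=\frac qt\,\EE\big[(VN+w/\lambda_{t-1})^\circ;\,X=x\big].
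\end{equation}
\end{lem}
\begin{proof}
Let $\delta_A\in\R^{\DIR}$ be the unit vector at~$A$. From $H(x+A,t-1)=q\Pr(\xi_1=A,X=x)$ we get
\[
 \INF(x,t)=q\,\EE[\delta_{\xi_1}^\circ;X=x]=\tfrac qt\,\EE[N^\circ;X=x].
\]
This settles $t\le2$, so let $t\ge3$. Two given steps are opposite with probability $1/q$, and then they cancel. Hence
\[
 H(x,t-2)=q\Pr(\xi_2=-\xi_3,X=x)=\EE[K/\lambda_t;X=x].
\]
As $(t-2)\lambda_t=t\lambda_{t-1}$, this gives the formula for~$D$. In the same way,
\[
 \Delta(x,t)=q\,\EE\big[\delta^\circ_{\xi_1}\big(1-q\one[\xi_2=-\xi_3]\big);X=x\big].
\]
Since $X$ is symmetric in the steps, we may replace the integrand by its average $U$ over all triples of distinct indices. There are $K-N_{-\xi_r}$ opposite pairs that avoid the index~$r$, so
\[
 U=\frac1t\sum_r\delta_{\xi_r}^\circ\Big(1-\frac{K-N_{-\xi_r}}{\lambda_{t-1}}\Big)=\frac1t\,(VN+w/\lambda_{t-1})^\circ.
\]
This is~\eqref{eq:rep}. The integrand has mean zero in each of its three variables separately, and its squared norm has expectation at most~$q$. So terms with different index sets are orthogonal, and $\EE\|U\|_2^2\le q/\binom t3$. Now use $\sum_x\|\Delta(x,t)\|_2\le q\,\EE\|U\|_2$.
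\end{proof}

Lemmas~\ref{lem:doob} and~\ref{lem:rep} give
\begin{equation}\label{eq:late}
 F_R(t)\le C(d/t)^{3/2},
\end{equation}
which already shows that the series~\eqref{eq:series} converges. For $t$ small compared with $d$, the vector $\Delta(x,t)$ is almost a multiple of $b(x)^\circ$. We denote the remainder by
\[
 \REM(x,t):=\Delta(x,t)-qD(x,t)\,b(x)^\circ.
\]

\begin{lem}\label{lem:rem}
For $t\le d/2$ we have $\sum_x\|\REM(x,t)\|_2\le C\sqrt{d/t}$. Moreover, $\sum_{t\ge1}\sum_x\|\REM(x,t)\|_1\le Cd^{3/2}$.
\end{lem}
\begin{proof}
The remainder vanishes for $t\le2$. For $t\ge3$ it equals $\frac qt\eta(x)^\circ$, where $\eta(x):=\EE[y;X=x]$ and $y:=Vz+w/\lambda_{t-1}$. As $z_A\le w_A$, \eqref{eq:moments} gives
\begin{equation}\label{eq:eta}
 \sum_x\|\eta(x)\|_1\le\EE\big[2K|V|+2K/\lambda_{t-1}\big]\le C(1+t/\sqrt d).
\end{equation}

Let $t\le d/2$, and let $B(x)$ be the set of directions $A$ with $x\cdot A\ne0$. We may assume $|B(x)|\le2t\le d$. By symmetry, $\eta(x)$ is constant outside $B(x)$, with a value of modulus at most $\|\eta(x)\|_1/d$. Subtracting this value instead of the mean shows
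\[
 \|\eta(x)^\circ\|_2\le\|\eta(x)\one_{B(x)}\|_2+\sqrt{2t}\,\|\eta(x)\|_1/d.
\]
By~\eqref{eq:eta}, the last term sums to $O(\sqrt\theta)$ over~$x$. If $A\in B(X)$ and $w_A>0$, then the coordinate of $A$ carries at least three steps. Hence $\sum_{A\in B(X)}w_A\le C\Gamma_3$. Using $z_A^2\le w_A$, we obtain
\[
 \sum_x\|\eta(x)\one_{B(x)}\|_2\le C\,\EE\big[|V|\sqrt{\Gamma_3}+\Gamma_3/\lambda_{t-1}\big]\le C\sqrt\theta .
\]
Multiplying by $q/t$ gives the first claim.

By~\eqref{eq:eta}, the times $t\le d/2$ contribute $O(d^{3/2})$ to the sum in the second claim. For $t>d/2$ we bound the two parts of $\REM$ separately. Lemma~\ref{lem:rep} gives $\sum_x\|\Delta(x,t)\|_1\le Cd^2t^{-3/2}$, and
\begin{equation}\label{eq:lateb}
 q\sum_x|D(x,t)|\,\|b(x)^\circ\|_1\le\frac{2q}t\,\EE\big[|V|\sqrt d\,\|X\|_2\big]\le Cd^2t^{-3/2}.
\end{equation}
Both bounds sum to $O(d^{3/2})$.
\end{proof}

We next estimate the total mass of~$D$. Put
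\[
 \tau(t):=t\sum_x|D(x,t)|=\EE\big|\EE[V\mid X]\big|,\qquad m(\lambda):=e^{-\lambda}\lambda^{\lfloor\lambda\rfloor}/\lfloor\lambda\rfloor!\,.
\]
If $Z$ is Poisson with mean $\lambda$, then $m(\lambda)=\max_k\Pr(Z=k)$ and $\EE|Z-\lambda|=2\lambda m(\lambda)$. The function $m$ is decreasing, with $m(\lambda)=1-O(\lambda)$ for $\lambda\le1$ and $m(\lambda)=(2\pi\lambda)^{-1/2}(1+O(1/\lambda))$ for $\lambda\ge1$.

\begin{lem}\label{lem:tau}
For $t\le d/2$ we have $\tau(t)=2m(\lambda_t)+O(t^{-1}+t^{-1/2}\theta^{1/6})$.
\end{lem}
\begin{proof}
We may assume $t\ge3$. Write $\lambda:=\lambda_t$, which is of order $t\theta$, and $U:=K-\lambda$. Replacing $V$ by $-U/\lambda$ changes $\tau(t)$ by $O(1/t)$. So we have to estimate $\EE|\EE[U\mid X]|$.

We use the Stein--Chen bound for Lipschitz functions~\cite{BHJ,BX}. Let a sum of indicators $I_a$ have mean $\lambda$, and let each $I_a$ be independent of the family of indicators outside a neighborhood of~$a$. Then the expectation of a $1$-Lipschitz function of the sum differs from that under the Poisson law by at most
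\[
 C\min\{1,\lambda^{-1/2}\}\sum_a\sum_{a'\text{ near }a}\big(\EE I_a\,\EE I_{a'}+\one[a'\ne a]\,\EE I_aI_{a'}\big).
\]
For $K$, the neighbors of a pair of steps are the pairs meeting it, and the double sum is $O(\lambda\theta)$. The error is therefore $O(\min\{\lambda,\sqrt\lambda\}\,\theta)$. In particular,
\begin{equation}\label{eq:poisson}
 \EE|U|=2\lambda m(\lambda)+O(\min\{\lambda,\sqrt\lambda\}\,\theta).
\end{equation}

The number $k:=\frac12\sum_Az_A=(t-\|X\|_1)/2$ is a function of $X$, and $0\le K-k\le C\Gamma_3$. Hence $\EE|\EE[U\mid X]|=\EE|U|+O(\lambda\theta)$. This proves the lemma for $t\le d^{5/8}$, where $\theta\le t^{-1/2}\theta^{1/6}$.

Now let $t>d^{5/8}$. Deleting one step changes $K-k$ by at most $M'\one[M'\ge2]$, where $M'$ counts the other steps in its coordinate. The Efron--Stein inequality thus gives $\Var(K-k)\le2t\theta^2\le C\lambda\theta$. Put $W:=K-k-\EE(K-k)$. Then $U-W$ is a function of $X$, and it has the sign of $U$ whenever $|U|>|W|$. Therefore, for every $a>0$,
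\[
 \EE|U|\ \ge\ \EE\big|\EE[U\mid X]\big|\ \ge\ \EE[U\sgn(U-W)]\ \ge\ \EE|U|-2a\Pr(|U|\le a)-2\,\EE W^2/a.
\]
Take $a:=\sqrt\lambda\,\theta^{1/3}$, which is bounded away from zero in this range. The Stein--Chen bound, applied to a piecewise linear cutoff, gives
\[
 \Pr(|U|\le a)\le\Pr(|Z-\lambda|\le2a)+C\sqrt\lambda\,\theta/a\le C\theta^{1/3}.
\]
So $\EE|\EE[U\mid X]|=\EE|U|+O(\sqrt\lambda\,\theta^{2/3})$. Now use~\eqref{eq:poisson} and divide by~$\lambda$.
\end{proof}

\section{Maximal Contributions}\label{sec:max}

Lemma~\ref{lem:rem} leads us to the averages $\rho_R(x):=\EE\tp_R(\sigma b(x))$. We compare them with a continuous model that does not involve~$R$.

For $p,u\in[0,1]$ let $g_p(u):=\one[p\le u]-u$. Given a list $a=(a_1,\dots,a_r)$ of positive integers and independent uniform points $p_1,\dots,p_r\in[0,1]$, put
\[
 \phi:=\sum_ia_ig_{p_i},\qquad \rho(a):=\EE\max_u\phi(u).
\]
We write $\rho(x)$ if $a$ lists the nonzero $|x_i|$, and $\rho(1^t)$ if $a$ consists of $t$ ones.

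Kac's identity~\cite{Kac} states that partial sums $s_j$ with exchangeable increments satisfy $\EE\max_{0\le j\le n}s_j=\sum_{j=1}^n\EE s_j^+/j$. Applying it to $\phi$ on finer and finer grids gives
\begin{equation}\label{eq:kac}
 \rho(a)=\int_0^1\frac{\EE|\phi(u)|}{2u}\,du\le\|a\|_2.
\end{equation}
The number $\rho(1^t)/t$ is the mean of the one-sided Kolmogorov--Smirnov statistic. By~\cite{BP} and Ramanujan's expansion~\cite[Section~1.2.11.3]{Knuth},
\begin{equation}\label{eq:KS}
 \rho(1^t)=\frac{t!}{2t^t}\sum_{i<t}\frac{t^i}{i!}=\sqrt{\frac{\pi t}8}-\frac16+O(t^{-1/2}).
\end{equation}

\begin{lem}\label{lem:add}
Appending an entry $c\ge1$ to a list $a$ of length $r$ increases $\rho(a)$ by an amount between $0$ and $Cc^2/\sqrt{r+1}$.
\end{lem}
\begin{proof}
The case $r=0$ is clear. If $\zeta$ has mean zero and $s\in\R$, then
\[
 0\le\EE|s+\zeta|-|s|\le2\,\EE\big[|\zeta|;|\zeta|\ge|s|\big].
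\]
Take $\zeta=cg_p(u)$, for which $|\zeta|\le c$ and $\EE|\zeta|=2cu(1-u)$. We see that $\EE|\phi(u)|$ increases by at most $4cu(1-u)\Pr(|\phi(u)|\le c)$.

The Kolmogorov--Rogozin inequality~\cite{Rog} concerns $r$ independent variables, each of which misses any given interval of length $\frac12$ with probability at least~$\delta$. It says that their sum lies in a given interval of length $L\ge1$ with probability at most $CL/\sqrt{r\delta}$. Hence $\Pr(|\phi(u)|\le c)\le Cc/\sqrt{ru(1-u)}$. Insert this into~\eqref{eq:kac}.
\end{proof}

\begin{lem}\label{lem:compare}
If $\|x\|_1\le d/2$, then $|\rho_R(x)-\rho(x)|\le C\|x\|_1^{1/2}\|x\|_2^2/d$ for every~$R$.
\end{lem}
\begin{proof}
Let $a_1,\dots,a_r$ be the nonzero $|x_i|$. Put $n:=\|x\|_1$ and $\delta:=\sqrt n\,\|x\|_2^2/d$, and note that $r\le n\le\|x\|_2^2$. Identify $A_l$ with the cell $((l-1)/q,l/q]$. Two points \emph{conflict} if their cells belong to the same coordinate.

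Let $J$ be the set of indices $i$ for which $p_i$ is in no conflict. Keep these points, and resample the others uniformly subject to there being no conflict at all. By symmetry, the resulting tuple $p'$ is uniform among the conflict-free tuples and independent of~$J$. Put $\phi':=\sum_ia_ig_{p_i'}$ and $\phi_J:=\sum_{i\in J}a_ig_{p_i}$. The values $\phi'(j/q)$ have the joint law of the $S_j(\sigma b(x))$. Also, $\phi'(u)+nu$ is nondecreasing in~$u$. Hence $\EE\max\phi'=\rho_R(x)+O(n/q)$, and $n/q\le\delta$. It remains to show that $\EE\max\phi$ and $\EE\max\phi'$ are both within $C\delta$ of $\EE\max\phi_J$.

\emph{Lower bounds.} Condition on $J$ and $(p_i)_{i\in J}$. For $i\notin J$, both $p_i$ and $p_i'$ are uniform on the cells of the coordinates not used by~$J$. So $\phi$ and $\phi'$ both have conditional mean $\phi_J+(\sum_{i\notin J}a_i)\psi$, where $\psi$ is the mean of $g_p$ for $p$ in those cells. The function $\psi$ is linear on each cell, and $\psi(j/q)=-S_j(y)/(q-2|J|)$, where $y$ is the indicator of the $2|J|$ excluded directions. Lemma~\ref{lem:doob} gives $\EE\|\psi\|_\infty\le C\sqrt r/d$. By Jensen's inequality, $\EE\max\phi$ and $\EE\max\phi'$ are at least $\EE\max\phi_J-C\delta$.

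\emph{Upper bound for $\phi'$.} As $J$ is independent of $p'$, we have $\EE[\phi_J\mid p']=(1-1/d)^{r-1}\phi'$. Lemma~\ref{lem:doob} gives $\EE\max\phi'\le C\|x\|_2$. Thus
\[
 \EE\max\phi_J\ge(1-r/d)\,\EE\max\phi'\ge\EE\max\phi'-C\delta.
\]

\emph{Upper bound for $\phi$.} Let $u^*$ maximize $\phi$, let $\nu_i$ be the number of points in conflict with $p_i$, and put $\chi_{il}:=a_ig_{p_i}+a_lg_{p_l}$. Then
\[
 \max\phi-\max\phi_J\le\sum_{i\notin J}a_ig_{p_i}(u^*)=\sum_{\{i,l\}\text{ in conflict}}\chi_{il}(u^*)-\sum_i(\nu_i-1)^+a_ig_{p_i}(u^*).
\]
Consider the last sum, and let $y_A$ be the total weight it puts into the cell of~$A$. The law of $y$ is invariant under signed permutations, and
\[
 \EE\|y\|_2^2\le\sum_ia_i^2\,\EE\big[(\nu_i+1)((\nu_i-1)^+)^2\big]\le C\|x\|_2^2\,(r/d)^2.
\]
The sum has modulus at most $\osc_R(y)+\|y\|_1/q$. By Lemma~\ref{lem:doob}, its expectation is $O(\delta)$.

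Now condition on a conflict between $p_i$ and $p_l$, which has probability $1/d$. The two points still have uniform marginals and are independent of $\phi_0:=\phi-\chi_{il}$. We have
\[
 \chi_{il}(u^*)\le\max(\phi_0+2\chi_{il})-\max(\phi_0+\chi_{il}).
\]
By Jensen's inequality, the second maximum has expectation at least $\EE\max\phi_0$. By convexity, the first is at most the average of $\max(\phi_0+4a_ig_{p_i})$ and $\max(\phi_0+4a_lg_{p_l})$. So Lemma~\ref{lem:add} bounds the conditional expectation of $\chi_{il}(u^*)$ by $C(a_i^2+a_l^2)/\sqrt r$. Summing over all pairs gives $C\sqrt r\,\|x\|_2^2/d\le C\delta$.
\end{proof}

\begin{lem}\label{lem:early}
Let $t\le d/2$ and $F(t):=q\sum_x|D(x,t)|\rho(x)$. Then, for every $R$,
\[
 F_R(t)=F(t)+O\big(\sqrt{d/t}\big)\qquad\text{and}\qquad F(t)=\frac qt\,\rho(1^t)\,\tau(t)+O\big(dt^{-3/2}+\sqrt{d/t}\big).
\]
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:doob} and~\ref{lem:rem}, dropping $\REM$ changes $F_R(t)$ by $O(\sqrt{d/t})$. Averaging over orbits turns what is left into $q\sum_x(D^+\rho_R(x)+D^-\rho_{\bar R}(x))$, where $D^\pm$ are the positive and negative parts of $D(x,t)$. By Lemma~\ref{lem:compare} and~\eqref{eq:moments}, this differs from $F(t)$ by at most $Ct^{-1/2}\,\EE[|V|\,\|X\|_2^2]\le C\sqrt{d/t}$.

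By~\eqref{eq:moments}, the second claim follows once we show $|\rho(X)-\rho(1^t)|\le C\Gamma_2/\sqrt t$. Let $s$ be the number of $i$ with $M_i=1$. Then $t-s\le\sum_{M_i\ge2}M_i^2\le4\Gamma_2$. If $s\ge t/2$, Lemma~\ref{lem:add} shows that $\rho(X)$ and $\rho(1^t)$ are both within $C\Gamma_2/\sqrt t$ of $\rho(1^s)$. Otherwise $\Gamma_2\ge t/8$, and by~\eqref{eq:kac} both are at most $\sqrt{t+2\Gamma_2}\le C\Gamma_2/\sqrt t$.
\end{proof}

\begin{thm}\label{thm:growth}
Uniformly over all rotor sequences, $c_d(R)=\kappa d^{5/4}-\frac13d\ln d+O(d)$, with $\kappa$ as in~\eqref{eq:main}.
\end{thm}
\begin{proof}
By~\eqref{eq:late}, the times $t>d/2$ contribute $O(d)$ to~\eqref{eq:series}. For $t\le d/2$, Lemmas~\ref{lem:tau} and~\ref{lem:early} and equation~\eqref{eq:KS} give
\[
 F_R(t)=d\,m(\lambda_t)\Big(\sqrt{\frac{2\pi}t}-\frac2{3t}\Big)+O\Big(\frac d{t^{3/2}}+\frac{d\,\theta^{1/6}}t\Big).
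\]
The error terms sum to $O(d)$. The estimates for $m$ show $\sum_{t\le d/2}m(\lambda_t)/t=\frac12\ln d+O(1)$. Since $m$ is decreasing and $(t-1)^2\le4d\lambda_t\le t^2$,
\[
 \sum_{t\le d/2}\frac{m(\lambda_t)}{\sqrt t}=\int_0^\infty m\Big(\frac{s^2}{4d}\Big)\frac{ds}{\sqrt s}+O(1)=\frac{d^{1/4}}{\sqrt2}\int_0^\infty\frac{m(\lambda)}{\lambda^{3/4}}\,d\lambda+O(1).
\]
This gives the formula for $c_d^+(R)$, and likewise for $c_d^+(\bar R)$.
\end{proof}

If each vertex has its own rotor sequence, the averaging over orbits is no longer available, and the answer changes.

\begin{thm}\label{thm:mixed}
We have $c_d^{\max}=\sqrt{2/\pi}\;d^{3/2}\ln d+O(d^{3/2})$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:exact} gives $c_d^{\max}=\sum_x\max_R\MAXCON_R(x)$. By Lemma~\ref{lem:rem}, dropping $\REM$ changes this by $O(d^{3/2})$. As $\sum_tD(x,t)=0$, what is left of $\MAXCON_R(x)$ is $d\osc_R(b(x))\sum_t|D(x,t)|$. The maximum of $\osc_R(b(x))$ over $R$ is $\frac12\|b(x)^\circ\|_1$, attained by listing the positive entries of $b(x)^\circ$ first. Together with~\eqref{eq:lateb}, this gives
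\[
 c_d^{\max}=d\sum_{t\le d/2}\sum_x|D(x,t)|\cdot\tfrac12\|b(x)^\circ\|_1+O(d^{3/2}).
\]
With $n:=\|X\|_1$ we have $t-2K\le n\le t$ and $n-n^2/q\le\frac12\|b(X)^\circ\|_1\le n$. Thus $\frac12\|b(X)^\circ\|_1=t+O(K+t\theta)$. By~\eqref{eq:moments}, the inner sum is $\tau(t)+O(1/t+d^{-1/2})$. Finally, Lemma~\ref{lem:tau} yields
\[
 \sum_{t\le d/2}\tau(t)=\sum_{2\sqrt d<t\le d/2}\frac{2\sqrt{2d/\pi}}t+O(\sqrt d)=\sqrt{2d/\pi}\,\ln d+O(\sqrt d).\qedhere
\]
\end{proof}

\section{Comparing Rotor Sequences}\label{sec:order}

By Lemma~\ref{lem:early} and~\eqref{eq:late}, the rotor sequence matters mainly at times of order~$d$. At these times the partial sums of $\Delta$ are approximately Gaussian.

Write a vector $y=y^\circ$ as $y_{\pm e_i}=u_i\pm v_i$, and put $\alpha(y):=\|u\|_2$ and $\beta(y):=\|v\|_2$. With independent standard normal variables $\zeta_i,\zeta_i'$, let
\[
 G_{\pm e_i}:=(\alpha\zeta_i\pm\beta\zeta_i')/\sqrt d,\qquad \Psi_R(\alpha,\beta):=\EE\tp_R(G).
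\]
The law of $G$ is invariant under signed permutations. So by Lemma~\ref{lem:doob}, $\Psi_R$ is $C$-Lipschitz.

\begin{lem}\label{lem:gauss}
For every $\eta>0$ there is a $C_\eta$ such that for all $d$, $R$ and $y=y^\circ$,
\[
 \big|\EE\tp_R(\sigma y)-\Psi_R(\alpha(y),\beta(y))\big|\le\eta\|y\|_2+C_\eta\|y\|_\infty.
\]
\end{lem}
\begin{proof}
Both terms on the left are $O(\|y\|_2)$. So it suffices to show that their difference tends to zero along any sequence of triples $(d,R,y)$ with $\|y\|_2=1$ and $\|y\|_\infty\to0$. We may pass to a subsequence along which the variances below converge. We have $(\sigma y)_{\pm e_i}=u_{\pi(i)}\pm\ee_iv_{\pi(i)}$, with a uniform permutation $\pi$ and independent uniform signs~$\ee_i$.

Fix $L$. A linear combination of the $S_{\lfloor lq/L\rfloor}(\sigma y)$, $0\le l<L$, has the form $\sum_ic_iu_{\pi(i)}+\sum_ic_i'\ee_iv_{\pi(i)}$ with bounded coefficients. Hoeffding's theorem~\cite{Hoe} says that $\sum_ia_{i\pi(i)}$ is asymptotically normal if the array has zero row and column sums, its entries tend to zero uniformly, and the variance converges. So the first sum is asymptotically normal with variance $\alpha^2d^{-1}\sum_i(c_i-\bar c)^2$. Given $\pi$, the second sum has independent small terms. By Chebyshev's inequality, its conditional variance is $\beta^2d^{-1}\sum_ic_i'^2+o(1)$ in probability. These are the variances of the two independent parts of the same combination for~$G$. Hence the $L$ partial sums have the same limit law for $\sigma y$ and for~$G$.

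To pass to all partial sums, split $R$ into its positive and negative directions. This writes $S_j(\sigma y)$ as a signed sum of four partial sums of the exchangeable sequences $(u_{\pi(i)})$ and $(\ee_iv_{\pi(i)})$, taken in fixed orders. By~\cite[Theorem~24.1]{Bil}, the partial sums of an exchangeable sequence converge to a Brownian bridge if its sum tends to $0$, its sum of squares to $1$, and its largest term to $0$ in probability. We apply this after centering and scaling. The centering removes a linear function whose slope is bounded in probability, and sequences with norm tending to zero are negligible by the proof of Lemma~\ref{lem:doob}. So $j/q\mapsto S_j(\sigma y)$ is asymptotically equicontinuous in probability. The same holds for $G$ by Donsker's theorem. Letting $L\to\infty$ shows that the two maxima have the same limit law. They are uniformly integrable by Lemma~\ref{lem:doob}.
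\end{proof}

The next lemma shows that the odd part of $\Delta$ dominates the even part. We abbreviate $\alpha(\Delta(x,t))$ and $\beta(\Delta(x,t))$ to $\alpha_x$ and~$\beta_x$.

\begin{lem}\label{lem:ab}
Fix $\ee>0$ and let $d\to\infty$. Uniformly for $\ee\le\theta\le1/\ee$,
\[
 \sum_x\|\Delta(x,t)\|_\infty=o(1)\qquad\text{and}\qquad\sum_x(\alpha_x-\beta_x)^+=o(1).
\]
Moreover, there are absolute constants $\theta_0,\gamma_0>0$ such that $\sum_x(\beta_x-\alpha_x)\ge\gamma_0-o(1)$ for $\theta_0/2\le\theta\le\theta_0$.
\end{lem}
\begin{proof}
Here the $O$-notation may depend on~$\ee$. The $M_i$ are binomial with bounded mean, so $\EE\max_iM_i^2\le(\sum_i\EE M_i^4)^{1/2}=O(\sqrt d)$. Also $\EE V^2=O(1/d)$ and $\EE\|w\|_2/\lambda_{t-1}=O(d^{-1/2})$. The first claim now follows from~\eqref{eq:rep}.

Put $\bar V:=\EE[V\mid X]$ and $\mu:=\EE[M-\theta\one\mid X]$. By~\eqref{eq:rep}, the odd part of $\Delta(x,t)$ is $v=-\theta^{-1}x\,\EE[V;X=x]$. Up to the terms with $w$, whose norms sum to $o(1)$ over $x$, the even part is
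\[
 \theta^{-1}\EE[V(M-\theta\one);X=x]=\theta^{-1}\EE\big[\bar V\mu+\Cov(M,V\mid X);X=x\big].
\]

We claim that the covariance is negligible. Given $X=x$, we have $M_i=|x_i|+2k_i$. Here the $k_i$ are distributed like independent variables with log-concave weights $1/(k_i!\,(k_i+|x_i|)!)$, conditioned on their sum. Such variables are pairwise nonpositively correlated~\cite{JP}. So the conditional covariance matrix of $M$ has nonpositive off-diagonal entries, and its row sums are zero. By Gershgorin's theorem, its largest eigenvalue $\Lambda$ is at most $2\,\EE[\max_iM_i^2\mid X]$. Since $\|\Cov(M,V\mid X)\|_2^2\le\Lambda\Var(V\mid X)$, we get $\EE\|\Cov(M,V\mid X)\|_2=O(d^{-1/4})$. Consequently,
\begin{equation}\label{eq:ab}
 \sum_x\Big|\beta_x-\alpha_x-\theta^{-1}\EE\big[|\bar V|\,(\|X\|_2-\|\mu\|_2);X=x\big]\Big|=o(1).
\end{equation}

Both $\|X\|_2^2$ and $\|M-\theta\one\|_2^2=t+2\Gamma_2-t\theta$ have mean $t+O(1)$ and variance $O(d)$. So both square roots are within $O(1)$ of $\sqrt t$ in~$L^2$. By Jensen's inequality, $(\|\mu\|_2-\|X\|_2)^+$ is bounded in~$L^2$. As $\EE\bar V^2=O(1/d)$, the second claim follows from~\eqref{eq:ab}.

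Now let $\theta\le1/2$. Let $\Pi$ be the orthogonal projection that averages the entries with $X_i=0$ and leaves the others unchanged. By symmetry, $\mu=\EE[\Pi(M-\theta\one)\mid X]$. Let $n_2$ be the number of $i$ with $N_{e_i}=N_{-e_i}=1$. At least $d/2\ge n_2$ coordinates have $M_i=0$. Pair each coordinate counted by $n_2$ with one of these. As $(2-s)^2+s^2\ge2$ for all $s$,
\[
 \|\Pi(M-\theta\one)\|_2^2\le\|M-\theta\one\|_2^2-2n_2.
\]
We have $\EE n_2=d\binom t2\frac2{q^2}(1-\frac1d)^{t-2}\ge\theta t/10$ for large $d$, and $\Var n_2\le t$ by the Efron--Stein inequality. So $\|X\|_2-\|\mu\|_2$ is at least $\theta\sqrt t/10$ minus a variable bounded in~$L^2$. By~\eqref{eq:ab},
\[
 \sum_x(\beta_x-\alpha_x)\ge\sqrt t\,\tau(t)/10-o(1).
\]
Lemma~\ref{lem:tau} gives $\sqrt t\,\tau(t)\ge2\sqrt{2/(\pi\theta)}-C-o(1)$ with an absolute~$C$. This exceeds $1$ if $\theta_0$ is small enough.
\end{proof}

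\begin{thm}\label{thm:order}
As $d\to\infty$, uniformly over all rotor sequences $R$,
\[
 c_d(\Ra)-o(d)\ \le\ c_d^{\min}\ \le\ c_d(R)\ \le\ c_d(\Rc)+o(d).
\]
There are constants $\gamma,C>0$ such that $\gamma d\le c_d(\Rc)-c_d(\Ra)\le Cd$ for all sufficiently large~$d$.
\end{thm}
\begin{proof}
We first compare the functions~$\Psi_R$. Consider $l=sq$ consecutive directions of $R$, and let $\nu$ be the number of coordinates that occur exactly once among them. The corresponding increment of $S_j(G)$ has variance
\[
 4\alpha^2s(1-s)+(\beta^2-\alpha^2)\,\nu/d.
\]
We always have $\nu\le\min\{l,q-l\}$. For $\Rc$ equality holds, and so $\nu/d\ge2s(1-s)$.

By the Sudakov--Fernique inequality~\cite{Ver}, a centered Gaussian process whose increments have larger variances has a larger expected maximum. Let $\omega\ge1/6$ be the expected maximum of a standard Brownian bridge over the points $j/q$. For $\alpha\le\beta$ we obtain
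\[
 2\alpha\omega\le\Psi_R(\alpha,\beta)\le\Psi_{\Rc}(\alpha,\beta),\qquad
 \Psi_{\Rc}(\alpha,\beta)\ge\sqrt{2\alpha^2+2\beta^2}\,\omega\ge(\alpha+\beta)\,\omega.
\]
The same inequality gives $\Psi_{\Ra}(\alpha,0)\le2\alpha\omega$. For $\Ra$, each partial sum contains at most one uncancelled $\zeta_i'$. Hence $\Psi_{\Ra}(\alpha,\beta)\le2\alpha\omega+C\beta\sqrt{\ln d/d}$.

Fix $0<\ee<\theta_0/2$ and let $\ee\le\theta\le1/\ee$. Then $\sum_x\|\Delta(x,t)\|_2$ is bounded by Lemma~\ref{lem:rep}. Averaging over orbits and using Lemmas~\ref{lem:gauss} and~\ref{lem:ab}, we get
\[
 F_R(t)=\sum_x\Psi_R(\min\{\alpha_x,\beta_x\},\beta_x)+o(1).
\]
Therefore
\[
 F_{\Ra}(t)-o(1)\le F_R(t)\le F_{\Rc}(t)+o(1),\qquad F_{\Rc}(t)-F_{\Ra}(t)\ge\omega\sum_x(\beta_x-\alpha_x)^+-o(1).
\]
By Lemma~\ref{lem:early} and~\eqref{eq:late}, the remaining times contribute at most $C\sqrt\ee\,d$ to $\sum_t|F_R(t)-F_{R'}(t)|$ for any $R$ and~$R'$. We sum over $t$ and let first $d\to\infty$ and then $\ee\to0$. This gives
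\[
 c_d(\Ra)-o(d)\le c_d^+(R)\le c_d(\Rc)+o(d),\qquad c_d(\Rc)-c_d(\Ra)\ge\gamma_0\theta_0d/12-o(d).
\]
The upper bound $Cd$ follows from Theorem~\ref{thm:growth}.

It remains to show $c_d(\mathbf R)\ge\min_Rc_d^+(R)$ for every assignment~$\mathbf R$. Sum the formula of Theorem~\ref{thm:exact} over all $y$ with $\|y\|_\infty\le L+n$, and keep only the terms with $\|x\|_\infty\le L$ and $\|x-y\|_\infty\le n$. Then
\[
 (2L+2n+1)^d\,c_d(\mathbf R)\ge(2L+1)^d\min_R\sum_{\|x\|_\infty\le n}\MAXCON_R(x).
\]
Let $L\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Tail Estimates in the Plane}\label{sec:tail}

Let $d=2$. Up to symmetry, the only rotor sequences are $\Rc$ and~$\Ra$. In this section we use the rotated coordinates of~\cite{DF}. The vertices are the $x\in\Z^2$ with $x_1\equiv x_2\pmod2$, and the directions are $(\pm1,\pm1)$. Then
\begin{equation}\label{eq:plane}
 H(x,t)=4^{-t}\binom t{\frac{t+x_1}2}\binom t{\frac{t+x_2}2},\qquad
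 \INF(x,A,t)=\Big(\frac{A_1A_2x_1x_2}{t^2}-\frac{A\cdot x}t\Big)H(x,t).
\end{equation}
Write $r:=\|x\|_2$. We need two results of Doerr and Friedrich. First, as functions of $t\equiv x_1\pmod 2$, the quotients $H(x,t)/t$ and $H(x,t)/t^2$ are unimodal, with maxima within distance $3$ of $r^2/4$ and $r^2/6$, respectively~\cite[Lemma~14]{DF}. Second, they computed the sums over $\|x\|_\infty\le800$ of $\MAXCON_{\Rc}(x)$, of $\MAXCON_{\Ra}(x)$ and of $\max_R\MAXCON_R(x)$~\cite[Section~6]{DF}. The results were
\begin{equation}\label{eq:DF}
 7.832,\qquad 7.286,\qquad 7.873.
\end{equation}
We have not repeated this computation, and we take the values as accurate to one unit in the last place. For the remaining vertices, \cite{DF} gives the upper bound $0.16$. We evaluate their contribution.

\begin{lem}\label{lem:tail}
Summed over $\|x\|_\infty>800$, both $\MAXCON_{\Rc}(x)$ and $\max_R\MAXCON_R(x)$ give a value in $[0.00882,0.00889]$, and $\MAXCON_{\Ra}(x)$ gives a value in $[0.00747,0.00754]$.
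\end{lem}
\begin{proof}
Let $h_k(x):=\max_tH(x,t)/t^k$. Let $\ell_R(x)$ be $\osc_R$ of the vector $(A\cdot x)_A$. It equals $2\|x\|_\infty$ for circular sequences, and $\|x\|_\infty+|x_1|$ or $\|x\|_\infty+|x_2|$ for non-circular ones. For the vector $(A_1A_2)_A$, $\osc_R$ is at most~$2$. By unimodality, the increases of $H(x,t)/t^k$ sum to $h_k(x)$, and so do the decreases. Hence~\eqref{eq:plane} and the sublinearity of $\tp_R$ give
\begin{equation}\label{eq:planecon}
 \big|\MAXCON_R(x)-\ell_R(x)h_1(x)\big|\le2|x_1x_2|\,h_2(x).
\end{equation}

Let $r>800$ and $t\ge r^2/6-3$. With $\delta_i:=x_i/t$, Stirling's formula gives
\[
 \ln H(x,t)=\ln\frac2{\pi t}-\frac{r^2}{2t}-\sum_{i=1}^2\Big(\frac{\ln(1-\delta_i^2)}2+t\sum_{k\ge2}\frac{\delta_i^{2k}}{2k(2k-1)}\Big)+\eta,\qquad|\eta|\le\frac1t.
\]
The terms after the first two add up to less than $43/r^2<7\cdot10^{-5}$ in modulus. The function $t^{-k-1}e^{-r^2/(2t)}$ is maximal at $t=r^2/(2k+2)$. For $k\le2$, moving $t$ by at most $3$ from there changes it by a relative amount below $10^{-7}$. With $\pm$ denoting an error bound, we conclude
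\[
 h_1(x)=\frac{32}{\pi e^2r^4}\,(1\pm10^{-4}),\qquad h_2(x)\le\frac7{r^6}.
\]

The shell $\|x\|_\infty=n$ has $4n$ vertices. So the right-hand side of~\eqref{eq:planecon} sums to at most $28/n^3$ over it. By symmetry, the sum of $\ell_R(x)/r^4$ over the shell is $2/n^2$ times the trapezoidal sum with mesh $2/n$ of a function $\varphi$ on $[-1,1]$, namely
\[
 \varphi(u)=\frac2{(1+u^2)^2}\quad\text{(circular)},\qquad \varphi(u)=\frac{3+|u|}{2(1+u^2)^2}\quad\text{(non-circular)}.
\]
The integrals are $I=1+\pi/2$ and $I=1+3\pi/8$. Both functions have total variation at most $3$, so the trapezoidal sum is $I\pm3/n$. Since $\max_R\ell_R(x)=2\|x\|_\infty$, the circular value also applies to $\max_R\MAXCON_R(x)$.

Finally, $\sum_{n>800}n^{-2}=0.0012492\ldots$ and $\sum_{n>800}n^{-3}<7.82\cdot10^{-7}$. The main terms $\frac{64I}{\pi e^2}\sum_{n>800}n^{-2}$ are $0.008854\ldots$ and $0.007501\ldots$. The three errors are below $2.2\cdot10^{-5}$, $6.5\cdot10^{-6}$ and $10^{-6}$.
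\end{proof}

Adding Lemma~\ref{lem:tail} to~\eqref{eq:DF} and applying Theorem~\ref{thm:exact} gives the following.

\begin{thm}\label{thm:two}
The single vertex discrepancy on the two-dimensional grid satisfies
\begin{itemize}
\item $7.8398<c_2(\Rc)<7.8419$ for a common circular rotor sequence,
\item $7.2924<c_2(\Ra)<7.2946$ for a common non-circular rotor sequence,
\item $7.8808<c_2^{\max}<7.8829$ if each vertex may have its own rotor sequence.
\end{itemize}
\end{thm}

In particular, the discrepancy in the plane is always below $8$. Almost all of the remaining uncertainty comes from the number of digits in~\eqref{eq:DF}.

\section{Conclusion}

We have determined the single vertex discrepancy of the Propp machine on $\Z^d$ as a series, and asymptotically in~$d$. With a common rotor sequence it is $\kappa d^{5/4}-\frac13d\ln d+O(d)$. The dependence on the rotor sequence found by Doerr and Friedrich in the plane persists in all large dimensions, where it has size~$\Theta(d)$. As in the plane, the circular sequence is worse than the alternating one.

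Two questions remain open. We have not determined the linear term of $c_d(R)$ for individual rotor sequences. Also, our comparison of rotor sequences is asymptotic. We do not know whether $\Ra$ is exactly the best and $\Rc$ exactly the worst rotor sequence for every $d\ge3$.

\begin{thebibliography}{99}\small
\bibitem{AB} H.~Akbari and P.~Berenbrink. Parallel rotor walks on finite graphs and applications in discrete load balancing. In \emph{Proc.\ SPAA}, 2013.
\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.
\bibitem{BX} A.~D. Barbour and A.~Xia. On Stein's factors for Poisson approximation in Wasserstein distance. \emph{Bernoulli} 12 (2006), 943--954.
\bibitem{BKKMU} P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn and P.~Uzna\'nski. Improved analysis of deterministic load-balancing schemes. arXiv:1404.4344.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, first edition. Wiley, 1968.
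\bibitem{BP} Z.~W. Birnbaum and R.~Pyke. On some distributions related to the statistic $D_n^+$. \emph{Ann.\ Math.\ Statist.} 29 (1958), 179--187.
\bibitem{CDFS} J.~Cooper, B.~Doerr, T.~Friedrich and J.~Spencer. Deterministic random walks on regular trees. \emph{Random Structures Algorithms} 37 (2010), 353--366.
\bibitem{CDST} J.~Cooper, B.~Doerr, J.~Spencer and G.~Tardos. Deterministic random walks on the integers. \emph{European J.\ Combin.} 28 (2007), 2072--2090.
\bibitem{CS} J.~Cooper and J.~Spencer. Simulating a random walk with constant error. \emph{Combin.\ Probab.\ Comput.} 15 (2006), 815--822.
\bibitem{DF} B.~Doerr and T.~Friedrich. Deterministic random walks on the two-dimensional grid. \emph{Combin.\ Probab.\ Comput.} 18 (2009), 123--144. Numbering and numerical values are quoted from arXiv:math/0703453.
\bibitem{FKK} T.~Friedrich, M.~Katzmann and A.~Krohmer. Unbounded discrepancy of deterministic random walks on grids. \emph{SIAM J.\ Discrete Math.} 32 (2018), 2441--2452.
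\bibitem{Hoe} W.~Hoeffding. A combinatorial central limit theorem. \emph{Ann.\ Math.\ Statist.} 22 (1951), 558--566.
\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann.\ Statist.} 11 (1983), 286--295.
\bibitem{Kac} M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math.\ J.} 21 (1954), 501--509.
\bibitem{Knuth} D.~E. Knuth. \emph{The Art of Computer Programming}, Vol.~1, third edition. Addison-Wesley, 1997.
\bibitem{Rog} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab.\ Appl.} 6 (1961), 94--97.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
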